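# T-DUALITY OF THE NSR SUPERSTRING IN MASSIVE BACKGROUNDS: EXACT RESULTS ON THE WORLDSHEET

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the NSR superstring on $T^d$ in arbitrary NS-NS backgrounds of all mass levels which are independent of the compact coordinates. The superspace equations of motion are cast in an $O(d,d)$ covariant form to all orders in the massive backgrounds. We then regularize the path integral on a toroidal worldsheet so that supersymmetry and T-duality are both exact at every value of the cutoff. This holds for all spin structures, with the classical transformation rules. Finally, we remove the cutoff from the integral over the compact superfields, to all orders in the variation of the moduli. The limit agrees with that of an ordinary momentum cutoff. Hence this integral has no analog, at any order, of the $O(d,d)$ anomaly of the bosonic string.

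## 1. INTRODUCTION

Target space duality identifies string backgrounds which a point particle would distinguish [1]. Its origin lies on the worldsheet. If the backgrounds do not depend on $d$ coordinates, the equations of motion of those coordinates are conservation laws, and they combine with the Bianchi identities into an $O(d,d)$ multiplet [2].

Maharana [3] carried this argument over to the NSR string in superspace, for block diagonal massless backgrounds. He also wrote the vertex operators of the excited levels as contractions of $O(d,d)$ tensors. That construction is classical and of first order in the massive backgrounds. The classical massless problem, including the Kaluza-Klein gauge fields, is settled by Hull's doubled formalism [4]. The action of T-duality on massive fields has also been studied through automorphisms of the operator algebra [5].

Nonlinear theories with duality symmetry can be built from auxiliary fields, as Ivanov and Zupnik showed in electrodynamics [6]. This method has recently been applied to the T-duality of classical bosonic $\sigma$-models with stress tensor and related deformations [7].

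The quantum theory is less well understood. Buscher's argument [8] involves determinants which depend on the regularization [9]. Sen's argument from string field theory [10] gives a symmetry to all orders in $\alpha'$, but not its action on the $\sigma$-model couplings. For the bosonic string that action is in fact deformed by a Green-Schwarz term [11]. The term arises as an anomaly of the integral over the compact coordinates, and was computed to lowest order in the background in [12]. For the type II string the question has been studied order by order in the effective action, recently at order $\alpha'^3$ [13]. Duality can be made exact at finite cutoff in bosonic lattice models of Villain type [14]. We know of no such construction with worldsheet supersymmetry and general moduli.

This article has three objectives.

(i) We show that every NSR action with massive backgrounds has $O(d,d)$ covariant equations of motion, eq. (11). The linear transformation law of [3] fails at second order for the usual couplings. It is exact after an explicit local change of variables.

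(ii) We construct a supersymmetric cutoff for which the path integral, with arbitrary massive vertex operators, is exactly covariant, eq. (24).

(iii) We show that the integral over the compact superfields, with sources for their currents, has a continuum limit to all orders in the moduli. An ordinary momentum cutoff gives the same limit, and the limit obeys the uncorrected duality rules, eq. (28).

The method for (i) combines those of [4] and [6]. The main results are (ii) and (iii), which to our knowledge are new.

Let us recall the standard notation. The moduli $E=G+B$, with $G$ positive, define

$$
\eta=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
M=\begin{pmatrix}G-BG^{-1}B&-BG^{-1}\\ G^{-1}B&G^{-1}\end{pmatrix}. \tag{1}
$$

One has $(\eta M)^2=1$. The eigenspaces of $\eta M$ with eigenvalues $\pm1$ are

$$
C_+=\{(x,E^Tx)\},\qquad C_-=\{(x,-Ex)\}. \tag{2}
$$

They are $\eta$-orthogonal, and $\eta$ restricts to $\pm2G$ on $C_\pm$. An element $\Omega\in O(d,d;\mathbb R)$ sends $M$ to $\Omega^{-T}M\Omega^{-1}$ and $C_\pm$ to $\Omega C_\pm$. The group is generated by three kinds of transformation [1]:

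- changes of basis, $(x,p)\to(Lx,L^{-T}p)$;
- shifts $(x,p)\to(x,p-bx)$ with $b^T=-b$, which send $E$ to $E+b$;
- the exchange $\Omega_1$ of $x^1$ and $p_1$.

We denote by $\epsilon_\pm(\Omega)$ the two sign characters which record whether $\Omega$ preserves the orientation of $C_\pm$. Their product is $\det\Omega$.

## 2. T-DUALITY OF THE NSR STRING IN MASSIVE BACKGROUNDS

We work in flat superspace with $D_\pm=\partial/\partial\theta^\pm+\theta^\pm\partial_\pm$, so that $D_\pm^2=\partial_\pm$ and $\{D_+,D_-\}=0$. The symbol $\int$ denotes the full superspace integral. The spacetime superfields are $\phi^\mu$ and the compact ones are $W^i$.

By a *form* we mean a pair $a=(a_+,a_-)$ of anticommuting superfields, such as $DW=(D_+W,D_-W)$. It is *closed* if $D_+a_-+D_-a_+=0$. The product

$$
a\wedge a'=\int(a_+a'_-+a_-a'_+) \tag{3}
$$

is antisymmetric and nondegenerate. Integration by parts shows that $a$ is closed precisely when $DW\wedge a=0$ for all $W$. Contraction of internal indices is understood.

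Put $j=DW$. The most general action whose Lagrangian does not contain undifferentiated $W$ is

$$
S=S_b[\phi]+S_0[j;M,\mathcal A]+S_1[\phi,v],\qquad v=j+a, \tag{4}
$$

$$
S_0=\int v_+^TE(\phi)\,v_-\;-\;\tilde a\wedge\left(j+\tfrac12a\right). \tag{5}
$$

Here $\mathcal A=(a,\tilde a)=\mathcal A_\mu(\phi)D\phi^\mu$ contains the $2d$ Kaluza-Klein gauge fields, and $S_b$ is an arbitrary action for $\phi$.

The massive backgrounds are in $S_1$. It is a formal sum over levels $N\geq1$. The term of level $N$ is an arbitrary local expression containing $2N+1$ derivatives $D_+$ and as many $D_-$, with coefficients depending on $\phi$. No mass shell condition is imposed.

For doubled forms $X=(x,\tilde x)$ define the antisymmetric, $O(d,d)$ invariant product

$$\omega(X,Y)=x\wedge\tilde y+\tilde x\wedge y .$$

Call $X$ self-dual if $X_\pm\in C_\pm$, and anti-self-dual if $X_\pm\in C_\mp$. These two spaces, $\mathcal N$ and $\mathcal N'$, are complementary, and $\omega$ vanishes on each. We write $X=X^{\rm sd}+X^{\rm as}$.

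Varying (5) gives a formula which will be needed later:

$$
\delta S_0=\lambda\wedge\delta j+\omega\left(J+\tfrac12\mathcal A,\;\delta\mathcal A\right), \tag{6}
$$

where $J=(j,\lambda)$ and $\lambda$ is fixed by the condition $J+\mathcal A\in\mathcal N$.

Elements of $\mathcal N$ and $\mathcal N'$ are determined by their upper components:

$$
s(u)=\big(u,\,(E^Tu_+,-Eu_-)\big)\in\mathcal N,\qquad
s'(z)=\big(z,\,(-Ez_+,E^Tz_-)\big)\in\mathcal N'. \tag{7}
$$

They satisfy

$$
\omega(s(u),s'(z))=2\langle u,z\rangle,\qquad
\langle u,z\rangle=\int\left(u_+^TGz_-+z_+^TGu_-\right). \tag{8}
$$

We now let $\lambda$ be an independent auxiliary form, and set $\mathcal J=J+\mathcal A$. Consider the action $S_b+I$, where

$$
I=\mathcal I+\tfrac12\lambda\wedge j,\qquad
\mathcal I=\tfrac12\omega(\mathcal J^{\rm sd},\mathcal J^{\rm as})+\tfrac12\omega(J,\mathcal A)+V[\phi,\mathcal J^{\rm sd}]. \tag{9}
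$$

The first term of $\mathcal I$ equals $\frac12\int\mathcal J_+^TM\mathcal J_-$. For $V=0$ this is essentially the gauged doubled action of [4]. The functional $V$ is a sum of integrated vertex operators. Each is a product of superderivatives of $\phi$ and of $\mathcal J^{\rm sd}$, contracted with a tensor depending on $\phi$.

Define $\nabla V\in\mathcal N'$ by $\delta V=\omega(\nabla V,\delta X)$ for $\delta X\in\mathcal N$. At fixed $\phi$, the first term of $\mathcal I$ varies by $\frac12\omega(\mathcal J,\delta J)-\omega(\mathcal J^{\rm as},\delta J)$. Adding the other terms gives

$$
\delta I=\lambda\wedge\delta j+\omega(\nabla V-\mathcal J^{\rm as},\,\delta J). \tag{10}
$$

The variation of $\lambda$ sets the upper component of $\nabla V-\mathcal J^{\rm as}$ to zero. By (7), the whole form then vanishes. The variation of $W$ now says that $\lambda$ is closed, so locally $\lambda=D\widetilde W$. Finally, the term $\frac12\lambda\wedge j$ does not contain $\phi$. With $\mathbf U=(W,\widetilde W)$, the complete equations of motion are

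$$
\boxed{\;\mathcal J=D\mathbf U+\mathcal A,\qquad
\mathcal J^{\rm as}=\nabla V[\phi,\mathcal J^{\rm sd}],\qquad
\frac{\delta(S_b+\mathcal I)}{\delta\phi}\bigg|_{J}=0 .\;} \tag{11}
$$

They are manifestly covariant under

$$
\mathbf U\to\Omega\mathbf U,\quad \mathcal A\to\Omega\mathcal A,\quad
M\to\Omega^{-T}M\Omega^{-1},\quad V[\phi,X]\to V[\phi,\Omega^{-1}X]. \tag{12}
$$

The last rule says that each background in $V$ is an $O(d,d)$ tensor. For $\mathcal A=V=0$ we recover the massless relation $D_\pm\mathbf U=\pm\eta M D_\pm\mathbf U$.

It remains to show that (9) describes every action (4). Write $\mathcal J=(v,\tilde v)=s(u)+s'(z)$. Then

$$v=u+z,\qquad \tilde v=(E^Tv_+-2Gz_+,\,-Ev_-+2Gz_-),$$

so $z$ may replace $\lambda$ as the auxiliary field. We have the identities

$$
\tfrac12\omega(J,\mathcal A)+\tfrac12\lambda\wedge j=\tfrac12\tilde v\wedge v-\tilde a\wedge(j+\tfrac12a),\qquad
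\tfrac12\tilde v\wedge v=\int v_+^TEv_--\langle z,v\rangle .
$$

Together with (8) they give

$$
I=S_0-\langle z,z\rangle+V[\phi,s(v-z)]. \tag{13}
$$

Eliminating $z$ therefore yields (4), with the first of the two relations

$$
S_1[v]=\mathop{\rm ext}_u\big\{V[s(u)]-\langle v-u,v-u\rangle\big\},\qquad
V[s(u)]=\mathop{\rm ext}_v\big\{S_1[v]+\langle v-u,v-u\rangle\big\}. \tag{14}
$$

Here "ext" denotes the stationary value. These Legendre transforms are inverse to each other, since at either stationary point $\delta S_1=-2\langle z,\delta v\rangle$ and $\delta V=-2\langle z,\delta u\rangle$.

The stationarity condition expresses $z$ as $G^{-1}$ times a functional derivative of the interaction, and is solved by iteration. Inserting a term which comes from level $N$ raises the level by $N$. Each level of the solution is thus unique, local, and obtained in finitely many steps.

We conclude that (14) is a bijection between the massive backgrounds $S_1$ and the functionals $V$ on $\mathcal N$. Every action (4) therefore has the covariant equations of motion (11).

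## 3. AN EXAMPLE AT THE FIRST MASSIVE LEVEL

Write $\delta S_1=\int(\delta v_+^TQ_-+Q_+^T\delta v_-)$. To lowest order $z_\pm=-\frac12G^{-1}Q_\pm$, and (14) becomes

$$
V=S_1-\tfrac12\int Q_+^TG^{-1}Q_-+O(S_1^3). \tag{15}
$$

At first order $V=S_1$, which explains the tensor law of [3]. The second term cannot be omitted, as we now show.

Take $d=1$, $G=1$, $\mathcal A=0$, and the first level background

$$S_1=\int f(\phi)\,v_+(D_+v_+)\,v_-(D_-v_-).$$

The duality $\Omega_1$ acts by $u_\pm\to\pm u_\pm$. It preserves $S_1$ and reverses the sign of $\int Q_+Q_-$. Applying (15) before and after the duality, we find the dual coupling

$$
\widetilde S_1=S_1+\int Q_+Q_-+(\text{levels}\geq3). \tag{16}
$$

For constant $f$, the free equations $D_\pm v_\mp=0$ reduce the new term to $4f^2\int v_+v_-(\partial_+W\partial_-W)^2$, which is nonzero. The linear law would predict $\widetilde S_1=S_1$. In fact the dual of a first level background contains the second level.

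One can check this in components. Let $y$ be the lowest component of $W$ and put $x=\partial_+y\,\partial_-y$. The Legendre dual of the Lagrangian $x+fx^2$ is $x+fx^2+4f^2x^3+\dots$, in agreement with (16).

Since $S_b$ is arbitrary, all of this applies to $AdS_3\times S^3\times T^4$, with $S_b$ the supersymmetric WZW action and with duality group $O(4,4)$.

## 4. VERTEX OPERATORS AND EXACT DUALITY OF THE PATH INTEGRAL

Let the worldsheet be a flat Euclidean torus, with $\partial_\pm=\frac12(\partial_1\mp i\partial_2)$ and with linear coordinates $\sigma,\tau$ of unit period. We take $W^i\sim W^i+1$ and normalize $\int\theta^+\theta^-f=4\pi\int d^2x\,f$. Then $D\sigma\wedge D\tau=2\pi i$.

Each of $\theta^\pm$ may be periodic or antiperiodic around each cycle. The components of

$$W=y+\theta^+\psi_++\theta^-\psi_-+\theta^+\theta^-F$$

have momenta in four translates $L_y,L_+,L_-,L_F$ of one lattice. Each translate is symmetric under $k\to-k$. We set $\nu_\pm=1$ if $\psi_\pm$ is periodic around both cycles, and $\nu_\pm=0$ otherwise.

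We fix an arbitrary smooth configuration $\phi$ and integrate over the compact superfields. Let $P$ project onto momenta $|k|\leq\Lambda$. It commutes with $D_\pm$, with $\theta^\pm$ and with the supercharges. From now on $W$, $\lambda$ and $\mathcal A$ are truncated by $P$, so that all integrals are finite dimensional.

Call an operator *$\theta$-local* if it commutes with multiplication by $\theta^\pm$. Such an operator $O$ is triangular in the $\theta$ expansion. Its Berezinian therefore depends only on its $\theta$-independent part $O_0$:

$$
{\rm Ber}\,O=\frac{\det_{L_y}O_0\;\det_{L_F}O_0}{\det_{L_+}O_0\;\det_{L_-}O_0}. \tag{17}
$$

Each of $W$, $v_+$, $v_-$ and $D_+D_-W$ has commuting components with momenta in $L_y,L_F$ and anticommuting ones with momenta in $L_+,L_-$. Hence (17) has the same value on all these spaces. Moreover ${\rm Ber}\,O^T={\rm Ber}\,O$, the transpose being taken with respect to $\int$. If all fermions are periodic, then ${\rm Ber}\,O=1$.

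The usual cutoff replaces $E$ by $PEP$. This breaks duality, because $(PEP)^{-1}\neq PE^{-1}P$. The operator $h=PMP$ does transform covariantly, but $(\eta h)^2\neq1$. We repair this by setting

$$
M_\Lambda=\eta\;{\rm sign}(\eta h). \tag{18}
$$

To see that this is well defined, first set $\theta$ and all Grassmann parameters to zero. Then $h$ is real and positive. The operator $\eta h$ is similar to the invertible Hermitian matrix $h^{1/2}\eta h^{1/2}$, so its spectrum is real and nonzero. The nilpotent parts are restored by Taylor expansion, and ${\rm sign}(\eta h)$ is a polynomial in $\eta h$.

It follows that $M_\Lambda$ is $\theta$-local and symmetric, and that $(\eta M_\Lambda)^2=1$. Without its nilpotent part it equals $h^{1/2}|h^{1/2}\eta h^{1/2}|^{-1}h^{1/2}$, which is positive. Its two lower blocks define operators $G_\Lambda$ and $B_\Lambda$ through (1). The relation $(\eta M_\Lambda)^2=1$ makes $B_\Lambda$ antisymmetric and fixes the remaining block to be that of (1).

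Under $O(d,d)$, $\eta h$ is conjugated by $\Omega$. Therefore

$$M_\Lambda\to\Omega^{-T}M_\Lambda\Omega^{-1}$$

exactly. Supersymmetry also acts on $h$ by conjugation, so any supersymmetry allowed by the spin structure is preserved. For $d=1$, $G_\Lambda$ is the matrix geometric mean [15] of $PGP$ and $(PG^{-1}P)^{-1}$.

The algebra leading to (6)–(10) and (13) holds equally for these operators. In the rest of this section we use $M_\Lambda$ everywhere and drop the subscript.

We integrate over real forms, whose commuting components are

$$v_+=\theta^+\rho+\theta^-\kappa,\qquad v_-=\theta^-\bar\rho-\theta^+\bar\kappa .$$

On these components $\int v_+v_-$ is positive and the product (3) is imaginary. Let $\ell$ be the space of scalar forms $DW+mD\tau$, with $W$ single valued and $m$ real. For $\gamma=(n,p)\in\mathbb R^{2d}$ define

$$
Z_\gamma[M,\mathcal A,V]=({\rm Ber}\,G)^{-1/2}\int_{nD\sigma+\ell\otimes\mathbb R^d}dj\int d\lambda\;
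e^{-I+p\,D\sigma\wedge j}. \tag{19}
$$

The exponential of $V$ is expanded level by level, and each coefficient is a convergent integral. Since $pD\sigma\wedge j=2\pi i\,p\cdot m$, Poisson summation shows that $\sum_{\gamma\in\mathbb Z^{2d}}Z_\gamma$ is the path integral over all maps into $T^d$. Thus $n$ is the winding and $p$ the momentum.

By (13), the $\lambda$ integral gives $S_1$ at tree level. Its loops are contact terms, which form part of the definition of the composite vertex operators. For $V=0$ it gives a factor ${\rm Ber}\,G$. Absorbing a constant in the measure, we have

$$
Z_0[M,\mathcal A]=({\rm Ber}\,G)^{1/2}\int_{\ell\otimes\mathbb R^d}dj\;e^{-S_0[j;M,\mathcal A]}. \tag{20}
$$

The prefactor is the usual covariant measure. We prove the duality in four steps.

**(I) The space $\ell$ is its own orthogonal complement for the product (3).** It is isotropic because $DW$ and $D\tau$ are closed and $D\tau\wedge D\tau=0$.

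Conversely, a form $a$ orthogonal to $\ell$ is closed. Its modes with $k\neq0$ equal $DW$ with $W=D_+^{-1}a_+$. At $k=0$ we have $D_\pm=\partial/\partial\theta^\pm$. The only closed forms there which are not exact are spanned by $(\theta^+,0)$ and $(0,\theta^-)$, that is, by $D\sigma$ and $D\tau$. Orthogonality to $D\tau$ excludes $D\sigma$.

**(II) The Gaussian integral is covariant.** Writing $\Omega M$ for the transformed moduli, we claim

$$
Z_0[\Omega M,\Omega\mathcal A]=\chi(\Omega)\,Z_0[M,\mathcal A],\qquad
\chi=\epsilon_+^{\nu_+}\epsilon_-^{\nu_-}. \tag{21}
$$

It suffices to check the generators.

(a) The shift $E\to E+b$, $\tilde a\to\tilde a-ba$ changes $S_0$ by $\frac12j\wedge bj$. This vanishes by (I).

(b) Let $\ell$ have $n_B$ commuting and $n_F$ anticommuting dimensions. The change of basis $j\to Lj$ has Jacobian $|\det L|^{n_B}(\det L)^{-n_F}$. The mode $m$ takes the place of the constant mode of $y$, so by (17) the prefactor in (20) acquires $|\det L|^{n_F-n_B}$. What remains is $({\rm sgn}\det L)^{n_F}$. Nonzero momenta come in pairs, so $n_F\equiv\nu_++\nu_-\pmod 2$. This agrees with (21).

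(c) For $\Omega_1$ we use Buscher's procedure [8], which is now a finite dimensional Fourier transform. By (I), the integral over $j^1\in\ell$ is a constant times an integral over all forms $j^1$, with $\int_\ell d\tilde j\,e^{\tilde j\wedge j^1}$ inserted.

The integral over $j^1$ is then Gaussian. It gives $({\rm Ber}\,E_{11})^{-1}e^{-\widetilde S}$, where $\widetilde S$ is the stationary value of $S_0-\tilde j\wedge j^1$. By (6), the stationary point has $\lambda_1=\tilde j$, and

$$
\delta\widetilde S=j^1\wedge\delta\tilde j+\sum_{i>1}\lambda_i\wedge\delta j^i+\omega\left(J+\tfrac12\mathcal A,\delta\mathcal A\right).
$$

This is (6) for the variables $\Omega_1J$ and $\Omega_1\mathcal A$, whose sum lies in $\Omega_1\mathcal N$. Two homogeneous quadratic functions with the same differential are equal. Hence $\widetilde S$ is the action $S_0$ of the dual background.

On $C_+$, $\Omega_1$ acts by a block triangular operator $O$, with $(Ox)^1=(E^Tx)_1$ and $(Ox)^i=x^i$ for $i>1$. Invariance of $\eta$ gives $O^T\widetilde GO=G$. Therefore

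$$({\rm Ber}\,G)^{1/2}({\rm Ber}\,E_{11})^{-1}=({\rm Ber}\,\widetilde G)^{1/2},$$

which is exactly the measure of the dual theory.

This proves (21) for $\Omega_1$ up to a constant independent of the backgrounds. To fix it, set $E=1$. The terms of $S_0$ linear in $j$ are then

$$\int\big[j_+(a_-+\tilde a_-)+(a_+-\tilde a_+)j_-\big].$$

The lowest nonvanishing term of $Z_0$ in powers of $\mathcal A$ is a multiple of the product of the sources of the fermion zero modes. The exchange $a^1\leftrightarrow\tilde a_1$ reverses only the source of $\psi_-^1$, whose zero mode exists when $\nu_-=1$. The constant is thus $(-1)^{\nu_-}$. This equals $\chi(\Omega_1)$, because $\Omega_1$ fixes $C_+$ and reflects $C_-$.

**(III) Momentum and winding are shifts of the gauge field.** Substitution in (5) gives

$$
S_0[j+nD\sigma;\mathcal A]-p\,D\sigma\wedge j=S_0[j;\mathcal A+\gamma D\sigma]+\tfrac12\omega(\gamma D\sigma,\mathcal A).
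$$

Consequently

$$
Z_\gamma[M,\mathcal A,0]=e^{-\frac12\omega(\gamma D\sigma,\mathcal A)}\,Z_0[M,\mathcal A+\gamma D\sigma], \tag{22}
$$

which is covariant by (21).

**(IV) Massive vertex operators are also generated by shifts of the gauge field.** For $\xi\in\mathcal N'$, the shift $\mathcal A\to\mathcal A+\xi$ leaves $\mathcal J^{\rm sd}$ unchanged. By (9) it changes $I$ by exactly $\omega(\mathcal J^{\rm sd},\xi)-\frac12\omega(\mathcal A,\xi)$. Inserting $e^{-\omega(\mathcal J^{\rm sd},\xi)}$ in (19) at $V=0$ therefore gives

$$
e^{-\frac12\omega(\mathcal A,\xi)}\,Z_\gamma[M,\mathcal A+\xi,0]. \tag{23}
$$

This is covariant under $\xi\to\Omega\xi$. Since $\omega$ pairs $\mathcal N$ and $\mathcal N'$ nondegenerately, derivatives of (23) with respect to $\xi$ produce every polynomial in $\mathcal J^{\rm sd}$. In particular they produce every term in the expansion of $e^{-V}$.

We arrive at the central result. For every cutoff $\Lambda$, every spin structure, every configuration $\phi$ and every $\Omega\in O(d,d;\mathbb R)$,

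$$
\boxed{\;Z_{\Omega\gamma}[\Omega M,\Omega\mathcal A,\Omega V]=\epsilon_+(\Omega)^{\nu_+}\,\epsilon_-(\Omega)^{\nu_-}\;Z_\gamma[M,\mathcal A,V].\;} \tag{24}
$$

The backgrounds transform by the classical rules (12), and $S_b$ does not transform. The identity is exact in the massless backgrounds and holds to all orders in the massive ones.

Differentiating (24) with respect to $V$ gives the covariance of all correlators of massive vertex operators. Summing over $\gamma$ gives $O(d,d;\mathbb Z)$ duality. Since (24) holds for each $\phi$, it also holds after integration over $\phi$ with any regulated measure that is independent of $M$, $\mathcal A$ and $V$.

For $\det\Omega=-1$, the sign in (24) reverses exactly one of the two GSO projections in the Ramond sectors. This is the familiar exchange of the IIA and IIB theories [16].

## 5. REMOVAL OF THE CUTOFF

The operator (18) is nonlocal. One might suspect that it hides a finite counterterm, of the kind needed for the bosonic string [11, 12]. We now show that it does not.

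Put $\phi=\phi_0+t\phi_1$, where $\phi_0$ is constant and $\phi_1$ has finitely many Fourier modes. We work at a fixed but arbitrary order in $t$. This covers all graphs with any number of external $\phi$ lines, at arbitrary momenta. We take $V=0$ and allow in $\mathcal A$ an extra source which has finitely many modes at each order.

We treat together the two regulated moduli $E_\Lambda=G_\Lambda+B_\Lambda$ and $PEP$. At each order, either is a finite sum of products of $P$ and of multiplications by fixed superfields with finitely many modes. For $E_\Lambda$ this follows by expanding the sign function about the constant matrix $\eta M(\phi_0)$. If $P$ is replaced by $1$, both reduce to $E$, because ${\rm sign}(\eta M)=\eta M$.

At each order, then, these operators change momenta by a bounded amount. Their matrix elements agree with those of $E$ except within a bounded distance of the circle $|k|=\Lambda$. We call this region the *shell*. It contains $O(\Lambda)$ lattice points.

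**(I) Isolating the loop.** For either regulator, the part of $S_0$ quadratic in $W$ is $-\frac12\int W^TKW$, with $K=D_+ED_--D_-E^TD_+$. On the modes with $k\neq0$,

$$
K=2G\,(1+\Delta)\,D_+D_-,\qquad \Delta=\alpha_+D_+^{-1}+\alpha_-D_-^{-1}. \tag{25}
$$

Here $\alpha_+=(2G)^{-1}[D_+,E]$ and $\alpha_-=(2G)^{-1}[D_-,E^T]$. They contain no $\theta$ derivatives and are of order $t$. We set $D_\pm^{-1}=D_\pm/\partial_\pm$ for $k\neq0$, and $D_\pm^{-1}=0$ for $k=0$.

Let $\Pi$ project onto $k=0$ and let $\Pi'=1-\Pi$. The Schur complement formula

$${\rm Ber}(\Pi'O\Pi')={\rm Ber}\,O\;{\rm Ber}(\Pi O^{-1}\Pi)$$

applies to $O=2G(1+\Delta)$. When we integrate over the nonzero modes, the resulting factor $({\rm Ber}\,G)^{-1/2}$ cancels the measure in (20). Hence

$$
Z_\gamma=c_\Lambda\,\exp\left(-\tfrac12{\rm Str}\log(1+\Delta)\right)R_\gamma , \tag{26}
$$

where $c_\Lambda$ is independent of the backgrounds.

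The factor $R_\gamma$ contains ${\rm Ber}(\Pi O^{-1}\Pi)$ and the integral over the modes of $j$ with $k=0$. It is built from chains of vertices which begin at zero momentum or at a momentum of $\mathcal A$. At a given order such chains never reach the shell once $\Lambda$ is large. Then $R_\gamma$ is independent of $\Lambda$ and of the choice of regulator. Only the supertrace remains to be examined.

**(II) The algebra of superderivatives.** In ${\rm Str}\,\Delta^r$, move all $D_\pm$ to the right by the Leibniz rule. Suppose that $l_\pm$ factors of $D_\pm$ reach the right end, so that $l_++l_-\leq r$. Using $D_\pm^2=\partial_\pm$, we obtain an operator free of $\theta$ derivatives, multiplied by $1$, $D_+$, $D_-$ or $D_+D_-$.

Only the part $\partial/\partial\theta^\pm$ of a remaining $D_\pm$ contributes to the supertrace, since the other part raises the degree in $\theta^\pm$. Each term is therefore a finite combination of lattice sums

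$$
\sum_kc(k)\,f(k),\qquad \deg f=\lfloor l_+/2\rfloor+\lfloor l_-/2\rfloor-r\leq-1 . \tag{27}
$$

Here $f$ is a product of factors $(k+q)_\pm$ and their inverses, with $q$ in a fixed finite set. The function $c$ is bounded, and is constant on each cell cut out by the circles $|k+q|=\Lambda$. It vanishes beyond the shell. The finitely many $k$ at which a denominator vanishes give contributions independent of $\Lambda$.

There are two kinds of term.

(a) *Terms ending in $D_+D_-$.* Both $l_\pm$ are odd, so $\deg f\leq-1-r/2$. The degree is $-2$ if $r=2$, and at most $-3$ otherwise.

(b) *All other terms.* One of the superderivatives, say $D_-$, is absent, so the operator commutes with $\theta^-$. Components with and without $\theta^-$ have opposite statistics. The sums (27) thus occur in pairs, with the same summand and opposite signs, over two translates of the lattice. If $\theta^-$ is periodic, the two sums cancel exactly.

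**(III) The shell does not contribute.** Write each summand as its interior expression, restricted to $|k|\leq\Lambda$, plus a piece supported on the shell. The interior expressions are the same for the two regulators. A shell piece of degree at most $-2$ sums to $O(\Lambda)\cdot O(\Lambda^{-2})=O(\Lambda^{-1})$.

A shell piece of degree $-1$ is of type (b), and we must compare its sums over two translates of the lattice. We use van der Corput's estimate [17]. If $g\in C^2[x_1,x_2]$ and $\mu\leq|g''|\leq C\mu$, then

$$
\sum_{x_1<n\leq x_2}\left(g(n)-\lfloor g(n)\rfloor-\tfrac12\right)=O\left((x_2-x_1)\mu^{1/3}+\mu^{-1/2}\right).
$$

In lattice coordinates, the boundaries of the cells split into boundedly many graphs of this kind. They have $\mu$ of order $\Lambda^{-1}$ and $x_2-x_1=O(\Lambda)$. Consider the part of a cell of the shell lying in any angular sector. The number of points of either translate in it equals its area, in lattice units, plus $O(\Lambda^{2/3})$.

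On the shell, $f$ equals $\Lambda^{-1}$ times a smooth function of the angle, up to $O(\Lambda^{-2})$. Partial summation in the angle shows that the two sums differ by $O(\Lambda^{-1/3})$.

The values of ${\rm Str}\log(1+\Delta)$ for the two regulators therefore differ by $O(\Lambda^{-1/3})$ at each order. If all fermions are periodic, they differ by $O(\Lambda^{-1})$.

**(IV) The interior has a single divergence.** Expand $f$ at large $k$ in homogeneous terms.

- The term of degree $-1$ is odd in $k$, and sums to zero over the disc.
- Terms of degree at most $-3$ converge absolutely.
- A term of degree $-2$ sums to a multiple of $\log\Lambda$, plus a constant, plus $o(1)$, as one sees by comparison with the integral. The coefficient of $\log\Lambda$ is the same for all translates of the lattice, so it cancels in terms of type (b).

The only divergence thus comes from type (a) with $r=2$. It is a numerical multiple of $\log\Lambda\int{\rm tr}\,\alpha_+\alpha_-$. By (1),

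$$
{\rm tr}\,\alpha_+\alpha_-=\tfrac14{\rm tr}\left(G^{-1}D_+E\;G^{-1}D_-E^T\right)=-\tfrac18{\rm tr}\left(D_+M\,D_-M^{-1}\right).
$$

This is the familiar one loop renormalization of the spacetime metric, and it is $O(d,d)$ invariant.

We conclude that there is a numerical constant $b_0$ for which

$$
\boxed{\;Z^{\rm ren}_\gamma=\lim_{\Lambda\to\infty}c_\Lambda^{-1}\exp\left(-b_0\log\Lambda\int{\rm tr}\,D_+M\,D_-M^{-1}\right)Z_\gamma\;} \tag{28}
$$

exists at every order in $t$. The limit is the same for the regulator (18) and for the ordinary momentum cutoff. The subtraction is invariant, so $Z_\gamma^{\rm ren}$ obeys (24) without correction.

At each order, $R_\gamma$ is a polynomial in $\gamma$ times a decaying Gaussian, and the other factors in (26) do not depend on $\gamma$. The limit may therefore be summed over momenta and windings. By (23), the same conclusions hold for all correlators of $\mathcal J^{\rm sd}$. They also hold for any $V$ in which the currents are smeared, that is, restricted to a fixed finite set of modes.

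Supersymmetry enters the proof through the pairing of the terms of type (b). For the bosonic string the terms of degree $-1$ have no partners, and the argument fails. This is consistent with the anomaly found in [12].

## 6. SUMMARY AND CONCLUSIONS

We have extended the worldsheet description of T-duality for the NSR string in two directions: from first order to all orders in the massive backgrounds, and from the equations of motion to the path integral.

The Legendre transform (14) provides couplings which are exact $O(d,d)$ tensors. The operator (18) provides a supersymmetric cutoff under which the duality is exact, including momentum, winding and the exchange of the two type II theories. When the cutoff is removed from the integral over the compact superfields, the result agrees with ordinary regularization and requires no Green-Schwarz term at any order in the moduli.

The limits of these results are as follows. The quantum statements concern a flat worldsheet of genus one, so they do not test the dilaton shift. Ramond-Ramond backgrounds are not included. Loops of $\phi$ and unsmeared massive vertex operators are covered by (24) at every finite cutoff, but we have not proved that the cutoff can be removed from them. In particular, we make no claim about multiloop $\beta$-functions.
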